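\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}{Challenge}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A chain theorem for 5-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{5-connected, contraction, chain theorem, Kriesell's conjecture, degree-condition, rooted minor}
\subjclass[2020]{05C40, 05C75, 05C83}

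\begin{document}

\begin{abstract}
We show that every sufficiently large 5-connected graph can be turned into a smaller 5-connected graph by contracting a bounded number of edges. This proves a conjecture of Kriesell from 2002. The analogous statement for $k$-connected graphs was known to be true for $k\le4$ and false for $k\ge6$.

The proof uses the degree-condition from the tetra-separations of Kurkofka and Planken to trade 5-connectivity for 3-connectivity on one side of a separation.
\end{abstract}
\maketitle

\section{Introduction}

\begin{problem}\label{prob}
For which $k$ is there an integer $h$ such that every $k$-connected graph on more than $h$ vertices can be turned into a smaller $k$-connected graph by contracting at most $h$ edges?
\end{problem}

Results of this kind are called chain theorems. They make it possible to generate the $k$-connected graphs by local operations, and to argue about them by induction without leaving a minor-closed class.

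For $k\le3$ one edge suffices; the case $k=3$ is due to Tutte~\cite{Tut61}. For $k=4$ two edges suffice, by the work of Fontet~\cite{Fon78} and Martinov~\cite{Mar82}. For $k\ge6$ there is no such~$h$~\cite{Kri02}. Kriesell conjectured that $h$ exists in the one remaining case $k=5$; see \cite{Kri02} and \cite[Conjecture~1.3]{Kri11}. We prove this conjecture.

\begin{mainresult}\label{main}
There is an integer $h$ such that every 5-connected graph on more than $h$ vertices can be turned into a smaller 5-connected graph by contracting at most $h$ edges.
\end{mainresult}

\begin{maincorollary}
An integer $h$ as in Problem~\ref{prob} exists if and only if $k\le5$.
\end{maincorollary}

\noindent\textbf{Background.}
The closest earlier result is due to Kriesell~\cite{Kri07}. He proved the conjecture, with four edges, for the \emph{essentially 6-connected} graphs, in which a 5-separator only ever splits off a single vertex. One edge suffices if there is no $K_4^-$-subgraph~\cite{Kaw01}. Qin, Guo and Yang~\cite{QGY13} found a contractible subgraph whenever some vertex lies in no triangle. The general case poses two challenges.

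\begin{challenge}\label{ch1}
Contracting an edge may leave a common neighbour of its ends with degree four. A second contraction can repair this, but may damage further vertices, and so on. For $k=6$ the damage does spread without bound, in 6-regular triangulations of the torus of large face-width. A proof for $k=5$ must confine it.
\end{challenge}

\begin{challenge}\label{ch2}
Low degrees are not the only danger. A separator of any size can shrink to size four when enough edges are contracted, and such separators can cross the boundary of whichever part of the graph we work in.
\end{challenge}

\noindent\textbf{Reducing 5-connected graphs.}
We borrow an idea that was developed for a different purpose. Building on~\cite{CK23}, Kurkofka and Planken~\cite{KP25} decompose 4-connected graphs along separations that satisfy a \emph{degree-condition}: each vertex of the separator has two neighbours on either side, where neighbours in the separator do not count. They obtain such separations by shifting offending vertices out of the separator. We impose this condition on one side only, for separators of larger size, and for sets of vertices as well as single ones.\smallskip

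\textbf{Ad Challenge~\ref{ch1}.}
Take a small connected vertex set $\Omega$ and shift its boundary $S=N(\Omega)$ outwards for as long as this does not make $S$ larger. In the end, every non-empty $X\se S$ has more than $|X|$ neighbours beyond~$S$. In particular, every vertex of $S$ has two. Since these neighbours lie outside the separator, no contraction within $\Omega\cup S$ that keeps the vertices of $S$ apart affects them. So the inside has to supply only three of the five neighbours required, and we are led to a problem about 3-connected graphs. For example, it would be enough to contract the inside to a wheel with rim~$S$.\smallskip

\textbf{Ad Challenge~\ref{ch2}.}
The same surplus shows that a small set which is cut off by a new 4-separator contains at most two vertices of~$S$. We show that all such sets can be contracted away, unless one of them is planar. In that case we find a wheel as above elsewhere.

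\begin{remark}
Our constant $h$ is computable but enormous. For essentially 6-connected graphs, the bound of~\cite{Kri07} is far better.
\end{remark}

\subsection{Overview of the proof}
A long chain of separations of bounded order can be shortened directly. In the absence of such a chain, we find a large vertex set that no separation of low order divides evenly (Key Lemma~\ref{unbreakable}). This tells us which way is outwards, and it makes the shifting stop. We then choose $\Omega$ so that one of its vertices is far from all vulnerable vertices of~$S$ (Key Lemma~\ref{deep}).

Suppose first that $G[\Omega\cup S]$ is 3-connected. We contract edges with an end in $\Omega$ while 3-connectivity permits. Every vertex of $\Omega$ that survives has four neighbours in~$S$, one short of what we need. Key Lemma~\ref{core} shows that the contractions can be chosen so that there is always a fifth neighbour. If $G[\Omega\cup S]$ is not 3-connected, we replace its leaves with gadgets to make it so (Key Lemma~\ref{rooted}). Finally, we remove the 4-separators that cross~$S$ (Key Lemma~\ref{repair}).\medskip

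\noindent\textbf{More related work.}
Contractions that preserve quasi-5-connectivity are studied in~\cite{KQY22}. For the structure of all $k$-separations of a $k$-connected graph, see~\cite{BCKP26}.

Several of our tools are standard. The shortening of chains is in the style of Lagergren~\cite{Lag98}. The passage to an unbreakable set follows the recursion of Kawarabayashi and Thorup~\cite{KT11}. Lemma~\ref{hull} is a crude form of Marx's count of important separators~\cite{Mar06}. Vertices of 3-connected graphs that meet no contractible edge are well understood~\cite{Ota88,Kri00}. Besides Menger's theorem and Euler's formula, the proof relies only on the Tutte-decomposition~\cite{Tut66} and on a theorem of Robertson, Seymour and Thomas~\cite{RST93} about rooted $K_4$-minors.\medskip

\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:terms} fixes the terminology, and Section~\ref{sec:proof} derives Theorem~\ref{main} from the key lemmata. Section~\ref{sec:region} finds~$\Omega$. Sections~\ref{sec:core} and~\ref{sec:rooted} contract its inside. Section~\ref{sec:flaws} restores 5-connectivity.

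\section{Essential terminology}\label{sec:terms}

Graphs are finite and simple. For a vertex set $Y$, let $N(Y)$ be the set of its neighbours not in~$Y$, and put $N[Y]:=Y\cup N(Y)$ and $\partial(Y):=|N(Y)|$. The function $\partial$ is submodular. The \emph{outside} of $Y$ is the complement of~$N[Y]$. A \emph{separation} is a partition $(Y_1,T,Y_2)$ of the vertex set with no $Y_1$--$Y_2$ edge. Its \emph{order} is~$|T|$, and its \emph{sides} $Y_1,Y_2$ may be empty.

A \emph{contraction} of a graph is given by a partition of its vertex set into connected \emph{branch sets}. It is \emph{proper} if not all branch sets are singletons. A graph $G$ is \emph{$h$-reducible} if it has a 5-connected minor $G'$ with $1\le|G|-|G'|\le h$. Every minor of a connected graph is a spanning subgraph of a contraction, so it suffices to prove $h$-reducibility.

\subsection{Rooted graphs}
A \emph{rooted graph} $(H,S)$ is a graph $H$ with a set $S$ of vertices called \emph{terminals}. The other vertices are \emph{inner}. The vertex sets of the components of $H-S$ are its \emph{pieces}. In a contraction of a rooted graph, every branch set must contain at most one terminal. If it contains one, it becomes a terminal of the same name. A \emph{defect} is a non-empty set of inner vertices with at most four neighbours. Every defect includes a connected defect.

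Suppose that each terminal has been declared either \emph{free} or \emph{bound}.

\begin{definition}
A contraction $H'$ of $(H,S)$ is \emph{good} if
\begin{enumerate}[label={\normalfont(G\arabic*)}]
\item\label{G1} $H'$ has no defect;
\item\label{G2} $d_{H'}(x)\ge\min\{3,d_H(x)\}$ for every bound terminal~$x$;
\item\label{G3} if a set $X$ of two bound terminals has $\partial_{H'}(X)\le1$, then $\partial_H(X)\le1$ and the branch sets of both terminals are singletons.
\end{enumerate}
An inner vertex $c$ is \emph{close} to a terminal $x$ if $cx\in E(H)$, or if there is a connected set $R$ of inner vertices with $\partial(R)\le6$, $c\in N[R]$ and $x\in N(R)$.
\end{definition}

\subsection{Regions}
We fix the constants
\[
\beta_0:=5,\qquad \beta_{i+1}:=3(\beta_i+6)^{\beta_i+7},\qquad \beta:=\beta_6,\qquad \theta:=(\beta+3)^{\beta+4}+4.
\]

\begin{setting}[Unbreakable setting]\label{set}
Let $G$ be a 5-connected graph and $q\ge\theta$. Let $U\se V(G)$ satisfy $\partial(U)\le2\theta$ and $|U|\ge(2q)^{4q}$. Assume that every separation of $G$ of order at most $\theta$ has a side with fewer than $q$ vertices in~$U$.
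\end{setting}

In this setting, a \emph{region} is a non-empty connected set $\Omega$ with $\partial(\Omega)\le\theta$ and $|\Omega\cap U|<q$. Every non-empty subset of a region has non-empty outside, and hence at least five neighbours. Since $U$ is large,
\begin{equation}\label{small}
\textit{if $\partial(Y)\le\theta$ and $|Y\cap U|<3q$, then $|Y\cap U|<q$.}
\end{equation}

A region is \emph{ripe} if every region that properly includes it has more neighbours. This is our form of the degree-condition. Every region lies in a ripe region with at most as many neighbours. A region $\Omega$ is \emph{remote} if every region that meets some region including $\Omega$ has fewer than $q$ vertices.

The \emph{rooted graph of $\Omega$} is $(G[N[\Omega]],N(\Omega))$. It is connected, it has no defect, and every terminal has an inner neighbour. We declare a terminal $x$ bound if some region including $\Omega\cup\{x\}$ has at most three neighbours not in~$N(\Omega)$, and free otherwise.

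\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The proof combines four key lemmata, which are stated and proved in the sections that follow.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $h$ from Key Lemma~\ref{unbreakable}. Suppose that $G$ is 5-connected, has more than $h$ vertices, and is not $h$-reducible. Then Setting~\ref{set} holds for some $q\le h$. By Key Lemma~\ref{deep}, there is a remote ripe region $\Omega$ with $\partial(\Omega)\le\beta$ and an inner vertex $v$ such that neither $v$ nor any inner neighbour of $v$ is close to a bound terminal. By Key Lemma~\ref{rooted}, the rooted graph of $\Omega$ has a good proper contraction. By Key Lemma~\ref{repair}, $G$ is $q$-reducible, a contradiction.
\end{proof}

\section{Finding a region}\label{sec:region}

\subsection{Long chains and unbreakable sets}

\begin{lemma}[Chain Lemma]\label{chain}
For every $\ell$ there is $n=n(\ell)$ with the following property. If $G$ is 5-connected and $U_1\subsetneq\dots\subsetneq U_n$ are vertex sets with $\partial(U_i)\le\ell$ and $|U_n|\le|G|-6$, then $G$ is $|U_n|$-reducible.
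\end{lemma}

\begin{proof}
Let $W$ be a vertex set whose neighbours are labelled $1,\dots,\ell$. For a separation $(Y_1,T,Y_2)$ of $G[N[W]]$ of order at most four, record how it partitions the labels, the number $|T\cap W|$, and which sides meet~$W$. The \emph{type} of $W$ is the set of all these records. Let $m$ be the number of possible types, and put $n(\ell):=(m+1)\,n(\ell-1)$, where $n(-1):=1$.

Cut the chain into $n(\ell-1)$ intervals of $m+1$ sets. If for each interval some set with fewer than $\ell$ neighbours lies between its first and last member, we apply induction. So let $U_i,\dots,U_{i+m}$ be an interval with no such set. By Menger's theorem, $G[N[U_{i+m}]\sm U_i]$ contains $\ell$ disjoint $N(U_i)$--$N(U_{i+m})$ paths. Each meets the neighbourhood of each member of the interval exactly once, and we label these neighbourhoods by the paths.

Two members $W\subsetneq W'$ have the same type. Glue $G[N[W]]$ to $G-W'$ along equal labels. The paths show that the resulting graph $G'$ is a minor of~$G$. As the types agree, a separation of $G'$ of order at most four with non-empty sides would yield one of~$G$. Hence $G'$ is 5-connected.
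\end{proof}

\begin{keylemma}\label{unbreakable}
There is an integer $h$ such that every 5-connected graph $G$ on more than $h$ vertices is $h$-reducible or satisfies Setting~\ref{set} for some $U$ and some $q\le h$.
\end{keylemma}

\begin{proof}
Let $n:=n(2\theta)$, $q_1:=\theta$, $q_{i+1}:=(2q_i)^{4q_i}$ and $h:=q_{n+1}+6$. Put $U_{n+1}:=V(G)$. For $i=n,\dots,1$, let $U_i$ be a minimal subset of $U_{i+1}$ with $\partial(U_i)\le2\theta$ and $|U_i|\ge q_i$. If $|U_i|<q_{i+1}$ for all $i\le n$, then Lemma~\ref{chain} applies. So assume that $|U_i|\ge q_{i+1}$.

Let $(Y_1,T,Y_2)$ be a separation of order at most~$\theta$. One side, say~$Y_1$, contains at most $\theta$ vertices of $N(U_i)$. Then $\partial(U_i\cap Y_1)\le2\theta$. By minimality, $|U_i\cap Y_1|<q_i$ or $U_i\se Y_1$. So $U:=U_i$ and $q:=q_i$ are as required.
\end{proof}

\subsection{Deep regions}
Assume Setting~\ref{set}. Let $P_c(\Omega)$ denote the union of all regions $Y\supseteq\Omega$ with $\partial(Y)\le c$.

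\begin{lemma}\label{hull}
Let $\Omega$ be a ripe region with $\partial(\Omega)\le c$, where $c^{c+1}\le\theta$. Then $P_c(\Omega)$ is a region with at most $c^{c+1}$ neighbours.
\end{lemma}

\begin{proof}
We show by downward induction on $b:=\partial(\Omega)$ that $P_c(\Omega)$ is the union of at most $c^{c-b}$ of the regions~$Y$. The lemma then follows by repeated use of~\eqref{small}.

If $P_c(\Omega)=\Omega$, this is clear. Otherwise, for each $x\in N(\Omega)\cap P_c(\Omega)$ choose a ripe region $\Omega_x\supseteq\Omega\cup\{x\}$ with as few neighbours as possible. Then $b<\partial(\Omega_x)\le c$. Every $Y\neq\Omega$ contains some such~$x$. The component of $Y\cap\Omega_x$ that includes $\Omega\cup\{x\}$ is a region, so $\partial(Y\cap\Omega_x)\ge\partial(\Omega_x)$. By submodularity and~\eqref{small}, $Y\cup\Omega_x$ is a region with at most $c$ neighbours. Hence $P_c(\Omega)=\bigcup_xP_c(\Omega_x)$, and we apply induction to the at most $c$ regions~$\Omega_x$.
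\end{proof}

\begin{keylemma}\label{deep}
Assume Setting~\ref{set}, and that $G$ is not 1-reducible. Then there are a remote ripe region $\Omega$ with $\partial(\Omega)\le\beta$ and a vertex $v\in\Omega$ such that, in the rooted graph of~$\Omega$, neither $v$ nor any inner neighbour of $v$ is close to a bound terminal.
\end{keylemma}

\begin{proof}
Call a vertex \emph{light} if it has fewer than $2q$ neighbours in~$U$. All vertices of regions are light. Consider the non-trivial paths of length at most $2q$ that start in $N(U)$, continue in~$U$, and whose vertices are light except possibly the last. There are at most $(2q)^{2q+2}<|U|$ of them, so some $w\in U$ is the end of none.

As $G-w$ is not 5-connected, $w$ lies in a 5-separator. Some component that this separator leaves is a region, and it contains a neighbour of~$w$. Extend it to a ripe region $\Omega_0$ with five neighbours. Let $Y_1\supseteq\Omega_0$ and $Y_2$ be regions that meet. Their union is connected, consists of light vertices, contains a neighbour of~$w$, and has fewer than $2q$ vertices in~$U$. By the choice of~$w$, it lies in~$U$. Thus every region including $\Omega_0$ is remote.

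Suppose that $i\le5$ and that $\Omega_i$ is a ripe region with $\partial(\Omega_i)\le\beta_i$. By Lemma~\ref{hull}, $P:=P_{\beta_i+6}(\Omega_i)$ is a region with at most $p:=\beta_{i+1}/3$ neighbours. Extend $P$ to a ripe region with at most $p$ neighbours. While some vertex of $N(P)$ is a bound terminal of the current region, pass to a larger ripe region that contains this vertex and has at most two more neighbours. After at most $p$ steps we reach a ripe region $\Omega_{i+1}$ with at most $\beta_{i+1}$ neighbours.

Let $c\in\Omega_i$ be close to a terminal $x$ of $\Omega_{i+1}$. If a set $R$ witnesses this, then $\Omega_i\cup R$ is a region with at most $\beta_i+6$ neighbours, so $R\se P$. In any case $x\in N(P)$, and hence $x$ is free.

Finally, there is $i\le5$ with $\Omega_{i+1}\cap N(\Omega_0)=\Omega_i\cap N(\Omega_0)$. Take $\Omega:=\Omega_{i+1}$ and any $v\in\Omega_0$. Then $v$ and all its neighbours in $\Omega$ lie in~$\Omega_i$.
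\end{proof}

\section{Contracting 3-connected rooted graphs}\label{sec:core}

The main result of this section is Key Lemma~\ref{core}.

\subsection{Wings}
Let $J$ be a 3-connected graph on at least five vertices. An edge is \emph{contractible} if its contraction leaves $J$ 3-connected, that is, if no 3-separator contains both its ends. A \emph{wing} at a vertex $c$ is a pair of adjacent neighbours of $c$ that both have degree three.

\begin{lemma}\label{wings}
\begin{enumerate}
\item\label{w1} No pair is a wing at two different vertices.
\item\label{w2} If $a$ has degree three and two of its neighbours are adjacent, then the edge from $a$ to its third neighbour is contractible.
\item\label{w3} If $\{x,y\}$ is a wing at $c$ and $d(c)\ge4$, then $xy$ is contractible.
\item\label{w4} If no edge at $c$ is contractible, then there are two disjoint wings at~$c$. If no edge at $c$ other than $cd$ is contractible, then some wing at $c$ avoids~$d$.
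\end{enumerate}
\end{lemma}

\begin{proof}
\ref{w1}. The pair would have only two neighbours.

\ref{w2}. A 3-separator containing both ends would have to separate the two adjacent neighbours.

\ref{w3}. Let $\{x,y,s\}$ be a separator. It separates $c$ from the third neighbours of $x$ and~$y$. If $C$ is the component containing~$c$, then $N(C-c)\se\{c,s\}$. So $C=\{c\}$ and $d(c)=3$.

\ref{w4}. An edge $ca$ is contractible unless $a$ lies in a 2-separator of $J-c$. So $J-c$ is not 3-connected, and we are done if it is a cycle. Otherwise its Tutte-decomposition~\cite{Tut66} has two leaves. Their torsos are 3-connected or cycles. Moreover, every 2-separator of $J-c$ is an adhesion-set or consists of two non-adjacent vertices of a cycle-torso. For each of the two leaves, consider the set $L$ of vertices in its bag but not in its adhesion-set. These two sets are disjoint, and each contains a neighbour of~$c$. If the edge to this neighbour is not contractible, then the torso is a cycle of length at least four. The vertices of $L$ then have degree two in $J-c$, so they are adjacent to~$c$, and $L$ includes a wing.
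\end{proof}

\subsection{Frames}
We need to allow for one virtual edge, which will stand for a part of the graph that has been cut off.

A \emph{frame} $(F,S,e,A)$ consists of a rooted graph $(F,S)$ with $|S|\ge5$, a set $e$ of zero or two vertices, and a set $A$ with $e\sm S\se A\se e$, such that $J:=F+e$ is 3-connected. Here $J=F$ if $e$ is empty or already an edge. A \emph{contraction of the frame} is a contraction of $(F,S)$ that keeps the vertices of $e$ apart and yields a frame with the images of $e$ and~$A$. Pieces are taken in~$F$. Degrees, wings and contractibility refer to~$J$.

A piece $C$ is \emph{rich} if one of the following holds:
\[
\partial_F(C)\ge5;\qquad \partial_F(C)=4\text{ and }N_F(C)\cap A\neq\emptyset;\qquad \partial_F(C)\ge3\text{ and }C\cap A\neq\emptyset.
\]
The frame is \emph{rich} if all its pieces are. An inner vertex $c$ is \emph{stuck} if no edge at $c$ other than $e$ is contractible, and \emph{loose} otherwise. By Lemma~\ref{wings}\,\ref{w4}, a stuck vertex $c$ has two disjoint wings if $c\notin e$, and a wing disjoint from $e$ if $c\in e$. An inner vertex is a \emph{hub} if it has such wings consisting of terminals.

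\begin{lemma}\label{bowtie}
Let $K\neq\emptyset$ be a set of inner vertices of a frame, each with two disjoint wings, such that $N_J(K)$ consists of at most four terminals. Then $K$ is a single vertex, its two wings partition $N_J(K)$, and each vertex of $N_J(K)$ has exactly one neighbour not in~$N_J[K]$.
\end{lemma}

\begin{proof}
The vertices of $K$ have degree at least four and so lie in no wing. Hence the two wings of each of them partition $N_J(K)$. There is a fifth terminal, so at least three vertices of $N_J(K)$ send their third edge to the outside of~$K$. Then $|K|=1$, and the remaining vertex of $N_J(K)$ can only send its third edge to the outside too.
\end{proof}

To \emph{dissolve} a piece $K$ is to contract the frame so that every vertex of $K$, and no other inner vertex, joins the branch set of a terminal, while the other pieces are left as they are. They keep their neighbourhoods, and rich ones stay rich.

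\begin{lemma}[Dissolving Lemma]\label{dissolve}
Let $K$ be a piece of a frame that is not rich and cannot be dissolved.
\begin{enumerate}
\item\label{d1} In $J$, every vertex of $N_F(K)$ has exactly one neighbour not in $N_F[K]$.
\item\label{d2} If $K$ meets $e$, then $e\not\se N_F[K]$.
\item\label{d3} If $K$ avoids $e$, then $\partial(K)=4$, and there is $d\in K$ such that $J[N[K]]-d$ has exactly two components, each containing two terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
For as long as possible, contract a contractible edge other than $e$ at an inner vertex that stems from~$K$. A non-empty set $K_0$ of such inner vertices remains, and they are all stuck.

\emph{Suppose that $K$ meets $e$.} Then $\partial_F(K)\le2$, while $\partial_J(K)\ge3$. So $N_F(K)=\{x,y\}$, say, and \ref{d2} holds. A vertex of $K_0\sm e$ has degree at least four and needs four neighbours of degree three. The only candidates are $x$, $y$ and one vertex of~$e$. Hence $K_0$ consists of a vertex of~$e$, and $\{x,y\}$ is a wing at it. The contractions have not changed the edges from $\{x,y\}$ to vertices not in $N_F[K]$, so \ref{d1} follows.

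\emph{Suppose that $K$ avoids $e$.} Lemma~\ref{bowtie}, applied to~$K_0$, gives \ref{d1} and $\partial(K)=4$. Let $L:=J[N[K]]$. A cutvertex $d$ of $L$ must lie in~$K$. By \ref{d1} and 3-connectivity, each component of $L-d$ contains at least two terminals, and \ref{d3} follows.

So assume that $L$ is 2-connected. Every vertex of a 2-connected graph on at least four vertices meets an edge whose contraction preserves 2-connectivity. Thus $L$ can be contracted onto its four terminals so that they span a cycle $x_1x_2x_3x_4$. Since this does not dissolve~$K$, the resulting contraction of $J$ has a separator $T$ of size at most two. As $J$ is 3-connected, every component left by $T$ meets the cycle. So $T=\{x_1,x_3\}$, say, and $T$ separates $x_2$ from~$x_4$. For $i=2,4$, the outside of $K$ has a component adjacent to~$x_i$, and its neighbourhood must be $\{x_1,x_i,x_3\}$. Then $x_1$ violates~\ref{d1}.
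\end{proof}

\begin{keylemma}\label{core}
Every rich frame can be contracted to a rich frame in which all inner vertices are hubs.
\end{keylemma}

\begin{proof}
Consider a rich frame with no proper rich contraction. We show that its inner vertices are hubs. Contracting an edge within a piece preserves richness. So every contractible edge other than $e$ at an inner vertex leads to a terminal.

\emph{Step 1: every inner vertex $u\in e$ is stuck.} Otherwise contract a contractible edge $ux\neq e$. Afterwards $x\in A$, and all new pieces are adjacent to $x$ in~$F$. By Lemma~\ref{dissolve}\,\ref{d2} and~\ref{d3}, those that are not rich can be dissolved one after another. This gives a proper rich contraction.

\emph{Step 2: if $c$ is stuck and $\{a,y\}$ is a wing at~$c$, disjoint from $e$ in case $c\in e$, then $a$ is a terminal.} Suppose that $a$ is inner, and let $a'$ be its third neighbour. The edge $aa'$ is contractible by Lemma~\ref{wings}\,\ref{w2}. If $a\in e$, then $aa'=e$ by Step~1. Now $c\notin e$, so $d(c)\ge4$, and $ay$ is contractible by Lemma~\ref{wings}\,\ref{w3}, contrary to Step~1. Hence $a\notin e$. Then the triangle $cay$ lies in~$F$, and $a'$ is a terminal. Contracting $aa'$ removes $a$ from its piece, which stays connected and keeps its neighbourhood. The frame stays rich, a contradiction.

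So stuck vertices are hubs. It remains to rule out that a piece $C$ contains a loose vertex.

\emph{Case: $C$ also contains a stuck vertex $c_0$.} Choose a loose $a\in C$ for which the component of $C-a$ containing $c_0$ is largest. The other components then contain no loose vertex. So every component of $C-a$ contains a stuck vertex. By Step~1, $a\notin e$. Contract a contractible edge~$ax$. Some component $K$ of $C-a$ is not rich afterwards.

Pick a stuck vertex $c\in K$, taking $c\in e$ if $K$ meets~$e$. As $K$ is not rich, the wings that make $c$ a hub in $J$ cover the whole neighbourhood $T$ of $K$ in $F/ax$. In particular they cover~$x$. So in $J$ the neighbours of $x$ are $c$, $a$ and a terminal. It follows that $K$ is the only piece that is not rich, and therefore $K$ cannot be dissolved.

By Lemma~\ref{dissolve}\,\ref{d1}, the third neighbour in $J$ of each vertex of $T-x$ lies outside $K\cup\{a\}$. With Lemma~\ref{dissolve}\,\ref{d2}, this gives $N_J(K-c)\se\{c,a\}$, so $K=\{c\}$. Moreover, $a$ has no neighbour in $T-x$. By Lemma~\ref{dissolve}\,\ref{d1} for~$x$, the vertex $a$ has at most one neighbour besides $c$ and~$x$. So $\{a,x\}$ is a wing at~$c$, contrary to Step~2.

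\emph{Case: all vertices of $C$ are loose.} Then $C$ avoids~$e$. Choose $a\in C$ that is not a cutvertex of~$F[C]$, and contract a contractible edge~$ax$. The piece $K:=C-a$ is non-empty, is not rich, and cannot be dissolved. By Lemma~\ref{dissolve}, it has four neighbours $x,y,z,w$, and some $d\in K$ separates $\{x,y\}$ from $\{z,w\}$ in $(J/ax)[N[K]]$. Since $C$ is rich, it has a further neighbour~$t$, which is adjacent to~$a$. By Lemma~\ref{dissolve}\,\ref{d1} for~$x$, we have $N_J(C)=\{x,y,z,w,t\}$.

Let $M$ be the set of vertices of $K-d$ on the side of $\{z,w\}$. We now return to~$J$. Here $N(M)\se\{d,z,w\}$, and each of $z,w$ has exactly one neighbour not in $M\cup\{d,z,w\}$; this neighbour is not in~$C$. Contract contractible edges at the remaining vertices of $M$ until all have been merged into $d$, $z$ or~$w$. This is possible, because if all remaining vertices were stuck, their wings would have to lie in $\{d,z,w\}$. Afterwards $\{z,w\}$ is a wing at~$d$, so the piece $C\sm M$ still has five neighbours. Hence $M$ was empty, and $\{z,w\}$ is a wing at $d$ in~$J$.

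As $d$ is loose, it sends a contractible edge to a terminal. This terminal is neither $z$ nor~$w$, since the other one would be left with degree two. Contract this edge. Every component of $C-d$ now has all its neighbours in $\{x,y,t\}$ and can be dissolved by Lemma~\ref{dissolve}\,\ref{d3}. This gives a proper rich contraction.
\end{proof}

If $e=\emptyset$, then the frame provided by Key Lemma~\ref{core} has no defect. Indeed, a non-empty connected set of inner vertices has four terminal neighbours, and it either has an inner neighbour too or is a whole piece.

\section{Rooted graphs of lower connectivity}\label{sec:rooted}

In this section we prove the following.

\begin{keylemma}\label{rooted}
Let $(H,S)$ be a connected rooted graph without defects in which every terminal has an inner neighbour. Let $v$ be an inner vertex such that neither $v$ nor any inner neighbour of $v$ is close to a bound terminal. Then $(H,S)$ has a good proper contraction.
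\end{keylemma}

\subsection{Leaves}
Until the proof of the key lemma, we work in the following setting.

\begin{setting}[Irreducible setting]\label{irr}
Let $(H,S)$ be a connected rooted graph of minimum degree at least two, with at least one inner vertex, no defect and no good proper contraction.
\end{setting}

Then $|S|\ge5$. A terminal is \emph{slack} if it is free or has degree two. An \emph{end-block} is a block that contains exactly one cutvertex, so a 2-connected graph has none. A \emph{1-leaf} is the vertex set of an end-block without its cutvertex. A \emph{2-leaf} is a minimal non-empty set that has at most two neighbours, has non-empty outside, and contains no slack terminal and no vertex of an end-block. Both kinds are called \emph{leaves}. Note that 1-leaves have at least two vertices, and that every set with exactly one neighbour and non-empty outside includes a 1-leaf.

\begin{lemma}\label{leaves}
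\begin{enumerate}
\item\label{l1} A 2-leaf $Z$ is connected and has exactly two neighbours $u,u'$. Its \emph{torso} $H[N[Z]]+uu'$ is 3-connected.
\item\label{l2} Every neighbour of a leaf has at least two neighbours in the leaf and at least one in its outside.
\item\label{l3} Distinct leaves are disjoint and not joined by an edge.
\item\label{l4} For every 2-leaf $Z$ we have $|S\sm Z|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l1}. The set $Z$ is connected by minimality, and it has two neighbours since it includes no 1-leaf. Its vertices have degree at least three, so the torso has at least four vertices. A separator of the torso of size at most two would leave a component properly inside~$Z$, contrary to minimality.

\ref{l2}. This is clear for 1-leaves. For a 2-leaf~$Z$, the first part follows from~\ref{l1}. If $u$ had no neighbour in the outside, then $Z\cup\{u\}$ would include a 1-leaf, which would meet~$Z$.

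\ref{l3}. Only two 2-leaves $Z,Z'$ could violate this. As they are connected and neither includes the other, there are $a\in Z'\cap N(Z)$ and $a'\in Z\cap N(Z')$. By~\ref{l2}, $a'$ has a neighbour $b\notin N[Z']$. The set $N(Z')\cap N[Z]$ separates $a$ from $b$ in $H[N[Z]]$. This graph is 2-connected, so $N(Z')\se N[Z]$. By symmetry, $N(Z)\se N[Z']$. But then the additional edge of the torso of $Z$ lies within $N[Z']$, so $N(Z')$ separates $a$ from $b$ in the torso as well. This contradicts~\ref{l1}.

\ref{l4}. Suppose not. As $H$ has no defect, the outside of $Z$ is a single terminal~$x$, whose neighbours $u,u'$ are inner. Then $H/ux$ is isomorphic to the torso of~$Z$, and we regard it as a frame with $e=\emptyset$. Only the piece $K$ containing $u'$ can fail to be rich. Suppose that it is not rich and cannot be dissolved. Take $d$ from Lemma~\ref{dissolve}\,\ref{d3}, and let the component containing $x$ consist of the terminals $x,y$ and a set $M\se K$. Let $t$ be the neighbour of $x$ not in~$N[K]$. Then $N_H(M\cup\{u\})\se\{x,y,d,t\}$, although $H$ has no defect. So $H/ux$ contracts to a rich frame. By Key Lemma~\ref{core}, it has a 3-connected contraction without defects. This is a good proper contraction of~$H$.
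\end{proof}

\subsection{Replacing leaves with rings}
We construct a graph $J$ from~$H$. For each leaf~$Z$, add one or two new free terminals so that together with $N(Z)$ they form a set of three \emph{legs}. Replace $Z$ with a cycle of new terminals, the \emph{ring} of~$Z$. The ring is divided into three paths, one \emph{arc} for each leg, and each leg is joined to all vertices of its arc. The arc of $u\in N(Z)$ has $\min\{3,|N(u)\cap Z|\}$ vertices, and the arc of a new leg has two.

Next, add a terminal~$\omega$. Make the set $Q$ consisting of $\omega$ and all free terminals into a clique; ring vertices are not free. Join $\omega$ to all remaining terminals of $H$ that have degree two in~$H$. Call this graph~$J^*$. If $\omega$ has degree at least three, let $J:=J^*$. Otherwise obtain $J$ by deleting $\omega$ and, if it had two neighbours, joining them. Note that $J$ has at least five terminals.

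\begin{lemma}\label{J3}
$J$ is 3-connected.
\end{lemma}

\begin{proof}
Let $T\se V(J^*)$ have size at most two, and let $Y$ be a component of $J^*-T$ that avoids~$Q$. We show that $Y$ contains all vertices of $J^*-T-\omega$. Since $Q$ is a clique, it follows that a separator of $J^*$ of size at most two only splits off~$\omega$, which implies the lemma.

Call a leaf \emph{touched} if $Y$ contains one of its legs or ring vertices. Suppose first that $T$ lies in the ring of a touched leaf~$Z$. Then $Y$ contains a leg $u\in N(Z)$. By Lemma~\ref{leaves}\,\ref{l2}, $u$ is adjacent to a component $D$ of the outside of~$Z$. As $\partial_H(D)\le2$, the set $D$ contains a slack terminal or a vertex of an end-block, or it includes a 2-leaf. So $H[D\cup\{u\}]$ has a path from $u$ to a slack terminal or to $N[Z']$ for another leaf~$Z'$. A shortest such path lies in $J^*$ and extends to a $u$--$Q$ path that avoids~$T$, a contradiction.

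Hence the ring of a touched leaf loses at most one vertex to~$T$, or $T$ would lie in it. So this ring and its legs lie in $Y\cup T$, and the new legs lie in~$T$. Let $\hat Y$ be the union of $Y\cap V(H)$ and the touched leaves. Then $N_H(\hat Y)\se T\cap V(H)$.

We claim that $\hat Y$ has empty outside in~$H$. This is clear if $\partial_H(\hat Y)=0$. If $\partial_H(\hat Y)=1$, then $T$ contains at most one new leg, so $\hat Y$ includes no 1-leaf, and the claim follows. If $\partial_H(\hat Y)=2$, then no leaf is touched and $\omega\notin T$. So $\hat Y$ contains no slack terminal and no vertex of an end-block, and it includes no 2-leaf. Again the claim follows. By the claim, all leaves are touched, and $Y\cup T$ contains all vertices of $J^*-\omega$.
\end{proof}

So $J$ is a frame with $e=\emptyset$.

\begin{lemma}\label{allhubs}
All inner vertices of $J$ are hubs.
\end{lemma}

\begin{proof}
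A piece of $J$ has at least five neighbours in~$H$. If it is not rich, it therefore contains a leg whose arc has three vertices. The middle one has no neighbour in the outside of the piece, so the piece can be dissolved by Lemma~\ref{dissolve}\,\ref{d1}. Dissolve these pieces in turn and apply Key Lemma~\ref{core}. We obtain a rich contraction $J'$ of $J$ whose inner vertices are hubs.

No leg is merged with a vertex of its arc, as this would leave a neighbouring vertex of the arc with degree two. So ring vertices have singleton branch sets. No two legs of a leaf are merged, as otherwise two vertices would separate the ring from a terminal, by Lemma~\ref{leaves}\,\ref{l4}. Thus the same branch sets define a contraction $H'$ of $H$ in which the leaves are intact and their neighbours stay distinct. We show that $H'$ is good. Then it is not proper, so $J'=J$.

\ref{G1}. Each wing of a hub $c$ of $J'$ either is a pair of terminals of $H$ or lies in the arc of $c$ for some leaf. Call this pair or this leaf a \emph{pocket} of~$c$. Since arcs have at most three vertices, $c$ has two disjoint pockets.

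Let $D$ be a connected defect of~$H'$. It does not lie within a leaf, so it contains a hub~$c$. If $D$ meets a leaf~$Z$, then $D\cap Z$ has at least five neighbours, and so $D$ has at least three neighbours in~$Z$. Each pocket of $c$ thus contains at least two neighbours of~$D$. Hence $N(D)$ consists of exactly two vertices from each pocket. It follows that $D$ meets no leaf and is a piece of~$J'$.

As $D$ has five neighbours in~$J'$, one pocket is a leaf $Z$ with two legs $c,c'$ in~$D$, and these have the same two neighbours in~$Z$. By Lemma~\ref{leaves}\,\ref{l1}, $|Z|=2$. The hub $c'$ has the same two pockets as~$c$. By Lemma~\ref{wings}\,\ref{w1}, the second pocket is also a leaf with legs $c,c'$, and it too has size two. But then $N[D]=V(H')$, so $|S|\le4$, a contradiction.

\ref{G2}. Terminals in leaves keep their degrees. Any other bound terminal has degree at least three in~$J'$. It has at least as many neighbours in leaves as in rings. It meets at most one further edge of $J'$ that is missing from~$H'$, and that only if it has degree two in~$H$.

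\ref{G3}. Let $X=\{x,y\}$ be bound with $\partial_{H'}(X)\le1$. By~\ref{G2}, $x$ and $y$ have degree two in $H$ and in~$H'$, and they are adjacent in~$H'$. If both lie in a leaf, then \ref{G3} holds. If only $y$ does, then this is a 1-leaf and $x$ is the cutvertex, of degree at least three. If neither does, then neither is adjacent to a leaf, by Lemma~\ref{leaves}\,\ref{l2}. So $N_{J'}(X)\se N_{H'}(X)\cup\{\omega\}$; note that if $\omega$ was deleted, its neighbours were $x$ and~$y$. This contradicts 3-connectivity.
\end{proof}

\begin{lemma}\label{credit}
Every inner neighbour of a leaf $Z$ has at least two neighbours in the outside of~$Z$. Every inner vertex that lies in $N[Z]$ for no leaf $Z$ has at least two bound neighbours.
\end{lemma}

\begin{proof}
By Lemma~\ref{allhubs}, an inner leg of $Z$ has a pocket other than~$Z$. This pocket contains no other leg of~$Z$, for that leg would have degree at least four in~$J$. So it lies in the outside of~$Z$.

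An inner vertex as in the second statement is adjacent to four terminals of $H$ that have degree three in~$J$. If three of them were free, the clique $Q$ would give them degree at least four.
\end{proof}

\subsection{Inside a 2-leaf}

\begin{lemma}\label{inleaf}
Let $Z$ be a 2-leaf. Every inner vertex in $N[Z]$ is close to at least two bound terminals.
\end{lemma}

\begin{proof}
All terminals in $Z$ are bound. Suppose first that $N[Z]$ contains at most four terminals. Every component $R$ of $H[Z\sm S]$ then has five or six neighbours, at least three of which are terminals in~$Z$. By Lemma~\ref{leaves}\,\ref{l2}, an inner vertex of $N[Z]$ lies in some $N[R]$ or has two terminal neighbours in~$Z$. So we are done.

Now let $F:=H[N[Z]]$ contain at least five terminals, and let $e:=N(Z)$. Call an inner vertex of $e$ \emph{frozen} if its neighbourhood in $F$ consists of just two terminals. It then has at least three neighbours in the outside of~$Z$. We make $F$ into a frame by counting the frozen vertices as terminals and letting $A$ consist of the other inner vertices of~$e$. Frozen vertices are adjacent to no piece.

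This frame is rich. A piece avoiding $e$ has at least five neighbours. A piece including $e$ has at least three, by 3-connectivity. A piece $C$ with $C\cap e=\{u\}$ has at least three because $u$ is not frozen, if $C=\{u\}$, and at least four because $C-u$ is not a defect, otherwise.

Let $F'$ be the contraction provided by Key Lemma~\ref{core}. Suppose that a piece of $F'$ avoids $e$ and has only four neighbours. By Lemma~\ref{bowtie}, it is a single vertex $c$ with wings $\{u,y\}$ and $\{z,w\}$, where $u\in A$, and no edge joins the two wings. We contract $cy$ as well. Among the other vertices, this lowers only the degree of~$u$. Distinct pieces of this kind have disjoint neighbourhoods by Lemma~\ref{wings}\,\ref{w1}, so we can do this for all of them. Let $H'$ be the resulting contraction of~$H$. We claim that it is good.

The outside of $Z$ is intact, and the two vertices of $e$ stay distinct. Every terminal of $H$ in $N[Z]$ has degree at least three in~$H'$. Indeed, a neighbour in the outside of $Z$ makes up for the virtual edge, and the vertex $u$ above retains $y$ and, by Lemma~\ref{credit}, two neighbours in the outside. This gives \ref{G2} and~\ref{G3}.

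For \ref{G1}, let $D$ be a non-empty connected set of inner vertices of~$H'$. If $D$ avoids~$e$, then it lies in the outside of~$Z$, where nothing has changed, or in a piece of~$F'$. In the latter case it has four terminal neighbours, and it has an inner neighbour or is a piece with at least five neighbours. So let $D$ contain a vertex $u\in e$. If $D$ meets the outside of~$Z$, then it has at least three neighbours there. Hence $D$ always has at least two neighbours there, and at least three if $u$ is frozen. A frozen $u$ provides two more in~$Z$. If $u\in A$, then its wing provides two more, and its rich piece provides a third.

So $H'$ is good, and hence not proper. Therefore every inner vertex of $H$ in $N[Z]$ is frozen or a hub of~$F$. In both cases it has two terminal neighbours in~$Z$.
\end{proof}

By Lemmas~\ref{credit} and~\ref{inleaf},
\begin{equation}\label{twobound}
\textit{every inner vertex in no end-block is close to at least two bound terminals.}
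\end{equation}

\subsection{End-blocks}

\begin{proof}[Proof of Key Lemma~\ref{rooted}]
Suppose that there is no good proper contraction. No terminal has degree one, since contracting its edge would be good. So Setting~\ref{irr} holds. By~\eqref{twobound}, $v$ lies in an end-block~$B$, with cutvertex~$s$, say.

Suppose that $B-s$ contains no inner vertex. Then $v=s$, and all neighbours of $s$ in $B$ are free terminals. Contract the edge from $s$ to one of them,~$x$. No bound terminal and no connected set of other inner vertices is adjacent to both $s$ and~$x$. Neither is an adjacent pair of bound terminals. So this contraction is good, a contradiction.

Hence $B-s$ contains an inner vertex, and $v$ or a neighbour of $v$ is such a vertex. Regard $B$ as a rooted graph in which $s$ is a bound terminal and the other vertices keep their status. It is 2-connected and has no defect. If it had no good proper contraction, then by \eqref{twobound} each of its inner vertices would be close to a bound terminal other than~$s$. This would also hold in~$H$, contrary to the choice of~$v$. So $B$ has a good proper contraction~$B'$. Let $H'$ be the corresponding contraction of~$H$.

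Conditions \ref{G2} and \ref{G3} carry over from~$B'$, since $s$ has degree at least three in~$H'$. A connected defect $D$ of $H'$ must contain~$s$, so $s$ is inner in~$H$. Put $\delta:=d_B(s)$. The set $D$ has at least $\min\{3,\delta\}$ neighbours in~$B'$: by \ref{G2} if it avoids $B'-s$, and by \ref{G1} otherwise. By Lemma~\ref{credit} and since $H$ has no defect, $D$ has at least $\max\{2,5-\delta\}$ neighbours not in~$B'$. These add up to at least five. So $H'$ is good, a contradiction.
\end{proof}

\section{Restoring 5-connectivity}\label{sec:flaws}

We assume Setting~\ref{set} throughout this section.

\begin{keylemma}\label{repair}
Let $\Omega$ be a remote ripe region with $\partial(\Omega)\le\beta$ whose rooted graph has a good proper contraction. Then $G$ is $q$-reducible.
\end{keylemma}

\subsection{Flaws}
Let $P$ be a region with $\partial(P)\le\theta-4$. A \emph{$P$-contraction} is a contraction of $G$ whose non-singleton branch sets lie in~$N[P]$. A vertex set in a $P$-contraction is \emph{thin} if it contains fewer than $q$ vertices of $U\sm N[P]$. A \emph{flaw} is a non-empty thin set with at most four neighbours. The components of a flaw are flaws.

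\begin{lemma}\label{thin}
A $P$-contraction without flaws is 5-connected. If the union of two thin sets has at most four neighbours, then it is thin.
\end{lemma}

\begin{proof}
Let $(Y_1,T,Y_2)$ be a separation of order at most four of a $P$-contraction. Then $Y_1\sm N[P]$ and $(Y_2\sm N[P])\cup P$ are the sides of a separation of $G$ of order at most~$\theta$. So $Y_1$ or $Y_2$ is thin. This gives the first statement. The second follows since $|U\sm N[P]|\ge3q+4$.
\end{proof}

The next lemma is where the degree-condition is used.

\begin{lemma}[Flaw Lemma]\label{flaw}
Let $\Omega\se P$ be a ripe region with rooted graph $(H,S)$. Let $H'$ be a good contraction of~$H$, and let $G'$ be the corresponding contraction of~$G$. Let $Y$ be a connected flaw of~$G'$. Then $Y$ contains no inner vertex of~$H'$, so it can be regarded as a vertex set of~$G$. The set $\Omega\cup Y$ is a region with at most $|S|+3$ neighbours. Moreover, $|Y|\ge2$ and $\partial_{G'}(Y)=4$, the terminals in $Y$ have degree at most two in~$H'$, and one of the following holds:
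\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{fa} $Y\cap S=\{x\}$, the vertex $x$ has a neighbour in $N_{G'}(Y)$ in~$G'$, and $N_G(Y-x)=N_{G'}(Y)\cup\{x\}$;
\item\label{fb} $Y\cap S=\{x,y\}$, both have singleton branch sets and a common neighbour $u\in\Omega$, and $N_G(Y)=N_{G'}(Y)\cup\{u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=Y\cap S$. If $X$ were empty, then $Y$ would be a defect of $H'$ or have the same neighbours in $G$ as in~$G'$. Both are impossible. Let $T:=N_{G'}(Y)\sm V(H')$. Replace the inner vertices in $Y$ with all of~$\Omega$. This yields a connected vertex set of $G$ with neighbourhood $(S\sm X)\cup T$ and fewer than $3q$ vertices in~$U$. Since $|S|\le\partial(P)$, it is a region by~\eqref{small}. As $\Omega$ is ripe, $|T|\ge|X|+1$. Therefore
\[
|X|+|N_{G'}(Y)\cap V(H')|\le3.
\]
The inner vertices in $Y$ thus have at most three neighbours in total, so there are none. Since $H'$ is connected, $X$ has a neighbour in~$H'$. Hence $|X|\le2$ and $|T|\le3$. So the vertices of $X$ are bound, and they have degree at most two in~$H'$.

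If $Y=\{x\}$, then $d_H(x)\le d_{H'}(x)$ by~\ref{G2}, so $x$ has degree at most four in~$G$. Hence $|Y|\ge2$. If $X=\{x\}$, then $Y-x$ has at least five neighbours in~$G$, and they all lie in $N_{G'}(Y)\cup\{x\}$. This gives~\ref{fa}. If $X=\{x,y\}$, then $\partial_{H'}(X)=1$. By~\ref{G3}, the branch sets of $x,y$ are singletons and $N_H(X)=\{u\}$, say. Both $x$ and $y$ have a neighbour in~$\Omega$, which must be~$u$. As $\partial_G(Y)\ge5$, we get~\ref{fb}. In both cases $\partial_{G'}(Y)=4$.
\end{proof}

From now on, let $\Omega$ be as in Key Lemma~\ref{repair}. Let $G'$ come from a good proper contraction of its rooted graph, and let $P:=P_{\beta+3}(\Omega)$. By Lemma~\ref{hull}, $P$ is a region with $\partial(P)\le\theta-4$, and $|P|<q$ as $\Omega$ is remote. By the Flaw Lemma, $G'$ has minimum degree at least five, and every flaw of $G'$ lies in $P$ and has exactly four neighbours. We call these its \emph{roots}.

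\subsection{Planar flaws}

\begin{lemma}\label{planar}
Let $Y$ be a flaw of $G'$ such that $G'[N[Y]]$ can be drawn in a disc with the roots on the boundary. Then $G$ is $q$-reducible.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. By Euler's formula, at most $3|Y|+1$ edges meet~$Y$. As all degrees are at least five, $G'[Y]$ has at least $2|Y|-1$ edges and is not outerplanar. So in the drawing, some cycle $O\se G'[Y]$ encloses a vertex $c\in Y$. Then $c$ is adjacent to no root, so $c\notin S$. By the Flaw Lemma, $G'[Y]=G[Y]$.

In case~\ref{fa}, let $D$ be the component of $G[Y-x]$ that contains~$c$. In case~\ref{fb}, let $D:=Y$. Then $D$ is a region whose five neighbours in $G$ are the roots and $x$ or~$u$, respectively. In case~\ref{fa}, a path from $c$ through $D$ to a root meets the connected graph $O-x$. So in both cases $|D|\ge2$ and $V(O)\se N_G[D]$.

Extend $D$ to a ripe region $\Omega^*$ with five neighbours. It meets the region $\Omega\cup Y$, so $|\Omega^*|<q$. In~$G$, take a fan of five paths $P_1,\dots,P_5$ from $c$ to $N(\Omega^*)$. Each meets $N_G(D)$ exactly once and does not return to $N_G[D]$ afterwards.

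Consider their initial segments up to $N_G(D)$ in the drawing. In case~\ref{fa}, extend the segment ending in $x$ by an edge to a root. In case~\ref{fb}, replace $u$ with its branch set, which is a root. We obtain five paths from $c$ to the boundary of the disc, disjoint apart from $c$ and one common end of two of them. They cut the disc into five sectors. Since $O$ surrounds $c$ and avoids the boundary, it has a subpath across each sector that joins the two bounding paths. Apart from their ends, these five subpaths avoid each other and all the~$P_i$.

Hence the rooted graph of $\Omega^*$ has a proper contraction that is spanned by a wheel with centre $c$ and rim $N(\Omega^*)$. This contraction is good, and all its terminals have degree at least three. By Lemmas~\ref{flaw} and~\ref{thin}, with $\Omega^*$ in place of both $\Omega$ and~$P$, the corresponding contraction of $G$ is 5-connected.
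\end{proof}

\subsection{Non-planar flaws}
A \emph{rooted $K_4$} at a set $Z$ of four vertices consists of four disjoint, connected and pairwise adjacent vertex sets that each contain a vertex of~$Z$.

\begin{theorem}[{\cite[(2.6)]{RST93}}]\label{RST}
Let $Z$ be a set of four vertices in a graph~$L$. Then one of the following holds:
\begin{enumerate}
\item $L$ has a rooted $K_4$ at~$Z$;
\item $L=L[A_1]\cup L[A_2]\cup L[B]$, where $A_1\cap A_2=A_1\cap B=A_2\cap B$ has size two and $|Z\cap(A_i\sm B)|=1$ for $i=1,2$;
\item $L$ has a separation $(Y_1,T,Y_2)$ with $|T|\le3$, $|Y_2|\ge2$, $Z\cap Y_2=\emptyset$ and $|Z\cap T|\le2$;
\item $L$ can be drawn in a disc with $Z$ on the boundary.
\end{enumerate}
\end{theorem}

A flaw $Y$ is \emph{solid} if the subgraph induced by $N[Y]$ has a rooted $K_4$ at its roots. It is a \emph{twin} if its roots are independent and it consists of two adjacent vertices, both adjacent to all four roots. The treatment of outcome~(ii) below follows an argument of Norin and Totschnig~\cite{NT25}.

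\begin{lemma}\label{solid}
If $G$ is not $q$-reducible, then every flaw of $G'$ is solid or a twin.
\end{lemma}

\begin{proof}
We use induction on the size of the flaw~$Y$. If $|Y|=2$, then both vertices are adjacent to each other and to all roots, so $Y$ is solid unless its roots are independent. Let $|Y|\ge3$, and apply Theorem~\ref{RST} to $G'[N[Y]]$. Outcome~(iii) would give a flaw with at most three neighbours, and Lemma~\ref{planar} excludes~(iv). So we may assume~(ii), with $A_1\cap A_2=\{p,p'\}$, say.

The set $A_i\sm B$ consists of a single root~$a_i$, since its other vertices would form a flaw with at most three neighbours. The roots $a_1,a_2$ together have at least two neighbours in~$Y$, since deleting their only neighbour from $Y$ would leave such a flaw. So $p,p'\in Y$, and $\{a_1,a_2\}$ can be matched to $\{p,p'\}$. The set $Y\sm\{p,p'\}$ is a flaw whose roots are $p,p'$ and the other two roots of~$Y$. It is not a twin, as $p$ would then have degree at most four. So it is solid, and the matching shows that $Y$ is solid.
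\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{repair}]
Suppose that $G$ is not $q$-reducible. Starting from~$G'$, we repeatedly contract a flaw $Y$ onto its roots, in such a way that no flaw of the new graph contains one of these roots. Then every flaw of the new graph is a flaw of the old graph, with the same incident edges. So all flaws continue to lie in~$P$, to have four roots and at least two vertices, and to be solid or twins.

\emph{Case: some flaw is solid.} Let $Y$ be a maximal solid flaw. All flaws with at least three vertices are solid, so $Y$ is a maximal flaw. Contract $Y$ so that its roots become a clique. If a flaw $Z$ of the new graph contained a root, then $Z\cup Y$ would be a larger flaw of the old graph.

\emph{Case: all flaws are twins.} Let $Y=\{p,p'\}$ be one of them. For distinct roots $c,d$, an \emph{obstacle for $(c,d)$} is a thin set $Z$ with
\[
Z\cap N[Y]=\{c\},\qquad d\notin N(Z),\qquad \partial(Z\cup Y)\le5.
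\]
We claim that for each $c$ there is at most one $d$ with an obstacle for $(c,d)$. Suppose that $Z,Z'$ are obstacles for $(c,d),(c,d')$ with $d\neq d'$, and let $r$ be the fourth root. The set $Z\cup Z'\cup Y$ is not a twin, so it has at least five neighbours by Lemma~\ref{thin}. By submodularity, $I:=Z\cap Z'$ satisfies $\partial(I\cup Y)\le5$. Hence $N(I)\se Y\cup\{r\}\cup W$ for a set $W$ of at most two vertices. The root $c$ has degree at least five and is not adjacent to~$r$, so $I-c$ is non-empty. Thus $I-c$ is a flaw, and hence a twin, with roots $\{c,r\}\cup W$. These are independent, so $c$ has degree four. This contradiction proves the claim.

There are four roots and six pairs of roots. So for some pair $\{c,d\}$ there is no obstacle for $(c,d)$ or for $(d,c)$. Contract $p$ and $p'$ into the other two roots, one into each. Now all pairs of roots except $\{c,d\}$ are adjacent. Suppose that a flaw $Z$ of the new graph contains a root. If $N[Z]$ contains all four roots, then $Z\cup Y$ is a flaw of the old graph that is not a twin. Otherwise $Z$ is an obstacle for $(c,d)$ or $(d,c)$. Both are impossible.

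The process ends with a proper $P$-contraction without flaws, which is 5-connected by Lemma~\ref{thin}. Each of its branch sets contains at most one vertex not in~$P$, so at most $|P|<q$ vertices have been lost. Hence $G$ is $q$-reducible after all.
\end{proof}

\end{document}
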